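\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\DD}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\om}{\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal E}

\title[Prescribed eigenvalues and prescribed dynamics]{Mixing operators with prescribed unimodular point spectrum and prescribed metric dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The unimodular point spectra of topologically mixing Hilbert space operators with spanning unimodular eigenvectors are exactly the infinite $F_\sigma$ subsets of the circle. Each of them is realised by a frequently hypercyclic Taylor shift on the Bergman space of a starlike domain, and for countable sets this shift can be made non-ergodic. Each of them is also realised by operators separating any two of the classes of Gaussian ergodic, ergodic, frequently hypercyclic, upper frequently hypercyclic and hypercyclic operators. In particular, a question of Grivaux on rationally independent eigenvalues has a negative answer.
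\end{abstract}

\maketitle

\section{Introduction and main results}

Unimodular eigenvectors are the main source of invariant measures in linear dynamics; for background see \cite{BayMath} and \cite{GMM}. Let $T$ be an operator on a separable, infinite dimensional complex Hilbert space, and let $\cE(T)$ be the set of its eigenvalues on the unit circle $\T$. The corresponding eigenvectors are \emph{spanning} if their span is dense, and \emph{perfectly spanning} if this remains true after any countable set of eigenvalues is discarded. We call $T$ \emph{ergodic} if it has an ergodic invariant probability measure of full support. It is \emph{(upper) frequently hypercyclic} if some orbit visits every nonempty open set along a set of times of positive lower (upper) density. One has
\begin{multline*}
\text{ergodic in the Gaussian sense}\Rightarrow\text{ergodic}\Rightarrow\text{frequently hypercyclic}\\
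\Rightarrow\text{upper frequently hypercyclic}\Rightarrow\text{hypercyclic},
\end{multline*}
and the first property holds if and only if the unimodular eigenvectors are perfectly spanning (\cite{BG}, \cite{Gr}, \cite{BayMath2}).

By the work of Menet \cite{Menet} and of Grivaux, Matheron and Menet \cite{GMM}, none of the arrows can be reversed, even for operators with spanning unimodular eigenvectors. Their examples for the last three arrows are built from periodic vectors. Grivaux asked whether a hypercyclic operator has to be ergodic if it has spanning eigenvectors with rationally independent unimodular eigenvalues (\cite[Question 3]{Gr10}; we follow the formulation in \cite{BFM}). A partial answer was found by Beise, Frerick and M\"uller \cite{BFM} by means of the Taylor shift.

Let $\om$ be an open subset of the unit disc $\DD$ with $0\in\om$. We write $m_2$ for area measure divided by $\pi$ (on $\DD$ it is comparable to the spherical measure used in \cite{BFM}), and $\|f\|_M^2:=\int_M|f|^2\,dm_2$. The Bergman space $A^2(\om)$ consists of the holomorphic functions on $\om$ with $\|f\|:=\|f\|_\om<\infty$. The Taylor shift $T=T_{A^2(\om)}$ is given by $Tf(z)=(f(z)-f(0))/z$; for its dynamics see also \cite{MT}. If $a_0,a_1,\ldots$ are the Taylor coefficients of $f$ at $0$, then $a_n=T^nf(0)$ and
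\begin{equation}\label{iterates}
f(z)=a_0+\dots+a_{n-1}z^{n-1}+z^nT^nf(z)\qquad(z\in\om).
\end{equation}
A point $\lambda\in\T$ lies in $\cE(T)$ exactly when $\gamma_\lambda(z):=1/(1-\lambda z)$ belongs to $A^2(\om)$, and then $\gamma_\lambda$ spans the eigenspace.

The main theorem of \cite{BFM} provides, for each infinite closed $Z\subset\T$, an open set $\om\subset\DD$ such that $T$ is topologically mixing, has spanning unimodular eigenvectors and satisfies $\cE(T)\subset Z$. For countable $Z$ this excludes Gaussian ergodicity. Ergodicity and (upper) frequent hypercyclicity of these shifts were left open there. Our first result replaces the inclusion by equality, for every set for which this is possible, and deals with these properties.

\begin{thm}\label{main}
Let $Z\subset\T$ be an infinite $F_\sigma$ set. There is a domain $\om\subset\DD$, starlike with respect to $0$, such that $T=T_{A^2(\om)}$ is topologically mixing and frequently hypercyclic, $\cE(T)=Z$, and $\{\gamma_\lambda:\lambda\in Z\}$ has dense span. In addition, $\om$ can be chosen so that $T$ is not ergodic if $Z$ is countable, and ergodic in the Gaussian sense if $Z$ is uncountable.
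\end{thm}

For general operators, every step of the above chain can be separated with any given set of eigenvalues.

\begin{thm}\label{main2}
Let $Z\subset\T$ be an infinite $F_\sigma$ set. For each of the following properties there is a topologically mixing Hilbert space operator $T$ with spanning unimodular eigenvectors and $\cE(T)=Z$ which has that property.
\begin{itemize}
\item[(a)] $T$ is ergodic, and even strongly mixing with respect to a measure of full support, but not ergodic in the Gaussian sense.
\item[(b)] $T$ is frequently hypercyclic but not ergodic.
\item[(c)] $T$ is upper frequently hypercyclic but not frequently hypercyclic.
\item[(d)] $T$ is not upper frequently hypercyclic.
\end{itemize}
\end{thm}

\begin{remark}
1. The hypothesis on $Z$ is necessary in both theorems. If $(e_i)$ is an orthonormal basis, then the set of $\lambda\in\T$ having an eigenvector $x$ with $\|x\|\le j$ and $\langle x,e_i\rangle=1$ is closed, by weak compactness. This gives the well known fact that $\cE(T)$ is an $F_\sigma$ set. If $\cE(T)$ is finite and the eigenvectors are spanning, then a nonzero polynomial annihilates $T$, and $T$ is not hypercyclic.

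2. For a countably infinite, rationally independent $Z$, both theorems answer Grivaux's question in the negative, with no restriction to Gaussian measures. By (d), even upper frequent hypercyclicity may fail. For sets $Z$ of roots of unity we obtain chaotic examples of the kinds found in \cite{Menet} and \cite{GMM}, now with arbitrarily prescribed eigenvalues.

3. Theorem \ref{fhc} below shows that all the shifts from the main theorem of \cite{BFM} are frequently hypercyclic. Whether a shift with the properties listed in that theorem is ergodic is not decided by these properties, even for countable $Z$; see Theorem \ref{main} and Example \ref{ex}.

4. Ergodic operators with only countably many unimodular eigenvalues were found in \cite{GMM} by a category argument. The recent preprint \cite{Zhao} of Zhao, which follows an example of Steenbeck, contains ergodic and even universal Hilbert space operators without unimodular eigenvalues. So the point of (a) is that the eigenvalues are prescribed and the eigenvectors are spanning.
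\end{remark}

\section{Proof of Theorem \ref{main}}

We first show that mixing and frequent hypercyclicity come for free. For upper frequent hypercyclicity, compare the general results in \cite{GMM}, \cite{BGLP} and \cite{Zhao}. The idea of following recurrent orbits during long time intervals underlies the criteria in \cite{GMM}. We repeatedly use that if $u$ is a finite sum of unimodular eigenvectors, then $\{n:\|T^nu-u\|<\ve\}$ has bounded gaps for every $\ve>0$.

\begin{thm}\label{fhc}
Let $\om\subset\DD$ be open with $0\in\om$. If the unimodular eigenvectors of $T=T_{A^2(\om)}$ are spanning, then $T$ is topologically mixing and frequently hypercyclic. The same is true for the direct sum of two such operators.
\end{thm}

\begin{proof}
1. Let $V$ be the span of the unimodular eigenvectors. For $g\in L^2(\om)$ we have $\|z^ng\|\to0$. So for $u,v\in V$ the functions $u+z^n(v-T^nu)$ tend to $u$, and $T^n$ maps them to $v$. Thus $T$ is mixing.

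2. Let $(\psi_i)_{i\ge0}$ be bounded by $1$ and vanish for $i<N$, where $N\ge1$. Suppose that $d_i:=\psi_i-\psi_{i-1}$ satisfies $|d_i|\le C/i$ and $|d_{i+1}-d_i|\le C/i^2$ for $i\ge1$. Then
\begin{equation}\label{mult}
\Big|\sum_i\psi_iw^i\Big|\le(1+4C)\frac{|w|^N}{|1-w|}\qquad(w\in\DD).
\end{equation}
Indeed, with $I=\lceil1/|1-w|\rceil$, the inequality $|w^i-1|\le i|w-1|$ gives $|\sum_{1\le i<I}d_iw^i|\le1+C$, and summation by parts gives $|1-w|\,|\sum_{i\ge I}d_iw^i|\le3C/I$. Hence $(1-w)\sum\psi_iw^i=\sum d_iw^i$ is bounded by $1+4C$, and the Schwarz lemma applies.

3. Fix a smooth $\vp:\R\to[0,1]$ with support in $[1,4]$ which equals $1$ on $[2,3]$. For $M\subset\N$ put $\vp_M(t)=\sum_{m\in M}\vp(t/5^m)$. The sequences $(\vp_M(n+i))_i$ and $(1-\vp_M(n+i))_i$ satisfy the above conditions on differences, with $C$ independent of $M$ and of $n\ge0$.

Let $(u_j)$ be dense in $V$. If $u_j=\sum_\lambda c_\lambda\gamma_\lambda$, put $u_{j,i}=\sum_\lambda c_\lambda\lambda^i$ and $u_j^*=\sum_\lambda|c_\lambda\gamma_\lambda|\in L^2(\om)$. Choose disjoint infinite arithmetic progressions $M_j$ whose first terms $m_j$ satisfy $\|z^{m_j}u_j^*\|\le2^{-j}$. By \eqref{mult}, the series
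\[
f=\sum_jf_j,\qquad f_j(z)=\sum_i\vp_{M_j}(i)u_{j,i}z^i,
\]
converges in $A^2(\om)$. Let $m\in M_j$ and $2\cdot5^m\le n\le3\cdot5^m-m$. Then $\vp_{M_j}(n+i)=1$ for $i<m$, and $\vp_{M_l}(n+i)=0$ for $l\ne j$ and $i<\max(m,m_l)$. Therefore
\[
\|T^nf-T^nu_j\|\le(1+4C)\Big(\|z^mu_j^*\|+\sum_l\|z^{\max(m,m_l)}u_l^*\|\Big),
\]
which tends to $0$ as $m\to\infty$. Both $M_j$ and $\{n:\|T^nu_j-u_j\|<\ve\}$ have bounded gaps, so $\{n:\|T^nf-u_j\|<2\ve\}$ has positive lower density. For a direct sum, start from a dense sequence of pairs and use the same $M_j$ in both coordinates.
\end{proof}

The following notation is kept for the rest of the paper.

\begin{remark}\label{weights}
Let the infinite set $Z$ be the union of compact sets $Z_1\subset Z_2\subset\cdots$. Fix $\zeta\in\T$ and an infinite set $Z'\subset Z\setminus\{\zeta\}$ whose only accumulation point is $\zeta$. If $Z$ is uncountable, we arrange that $Z_1$ is perfect and contains $Z'$. Put $d_j={\rm dist}(\cdot,Z_j\cup Z')$, and let $(\phi_k)_{k\ge1}$ enumerate the family
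\[
\min(1,(i+1)d_j)-\min(1,id_j)\qquad(i\ge0,\ j\ge1).
\]
Then $\sum_k\phi_k(\lambda)=\#\{j:d_j(\lambda)>0\}$, which is finite exactly on $Z\cup\{\zeta\}$.

Given a finite set $F_k\subset Z'$, define $v_k=\phi_k+\chi_k$, where $\chi_k=0$ if $\zeta\in Z$. Otherwise $\chi_k\ge0$ is continuous, $\chi_k(\zeta)=1$, and $\chi_k$ vanishes on $F_k$ and outside the $1/k$-neighbourhood of $\zeta$. For every choice of the sets $F_k$, the functions $v_k$ are nonnegative and continuous on $\T$, and
\begin{equation}\label{vk}
v_k|_{F_k}=0,\qquad \sum_kv_k(\lambda)<\infty\iff\lambda\in Z.
\end{equation}
If $Z$ is uncountable, all $v_k$ vanish on $Z_1$.
\end{remark}

Our tool for excluding dynamical properties is Nazarov's inequality \cite{Naz}: there is an absolute constant $C$ such that
\[
\sup_I|y|\le(C|I|/|F|)^{d-1}\sup_F|y|
\]
whenever $y(t)=\sum_{l=1}^dc_le^{i\theta_lt}$ with real $\theta_l$, and $F$ is a subset of positive measure of the interval $I$. Below, ``$n<N$'' refers to the integers $0,\dots,N-1$.

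\begin{lemma}\label{expsum}
For $d\in\N$ and $0<\eta<1$ there is $L=L(d,\eta)\in\N$ with the following property. Let $y_n=\sum_{l=1}^dc_l\mu_l^n$ with $\mu_l\in\T$ and $|\mu_l-\zeta|\le1/L$, and let $N\ge L$. Then all but at most $\eta N$ of the $n<N$ satisfy
\[
|y_{j+1}-\mu y_j|\le\eta|y_n|\qquad\text{whenever }j<2N\text{ and }|\mu-\zeta|\le1/L.
\]
\end{lemma}

\begin{proof}
We may assume $\zeta=1$. Write $\mu_l=e^{i\theta_l}$ with $|\theta_l|\le2/L$, put $y(t)=\sum c_le^{i\theta_lt}$, and assume $M:=\max_{[0,2N]}|y|>0$. Each function $g(t)=y(a+Lt)$ solves a monic linear differential equation of order $d$ with constant coefficients bounded by $3^d$. By compactness of the set of coefficients and of normalised initial data, all such solutions satisfy $\max_{[0,1]}|g'|\le C_d\max_{[0,1]}|g|$. Hence $|y'|\le C_dM/L$ on $[0,2N]$.

Nazarov's inequality gives $\kappa=\kappa(d,\eta)>0$ such that $F=\{t\in[0,2N]:|y(t)|\le2\kappa M\}$ has measure at most $\eta N$. Take $L\ge(C_d+1)/(\kappa\eta)$. If $n<N$ and $|y_n|\le\kappa M$, then $[n,n+1]\subset F$, so there are at most $\eta N$ such $n$. For the others, $|y_{j+1}-\mu y_j|\le(C_d+1)M/L\le\eta|y_n|$.
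\end{proof}

The domain will be a union of \emph{fans}, that is, of sets $\{\rho\xi:0<\rho<r,\ \xi\in U\}$ where $r<1$ and $U\subset\T$ is a finite union of open arcs. We denote the backward shift on sequences by $B$.

\begin{lemma}\label{fan}
Let $w\ge0$ be continuous on $\T$, let $\mathcal P$ be a finite, possibly empty, family of polynomials with $\sum_{P\in\mathcal P}|P|^2\le w$ on $\T$, and let $0<\ve<1$. There are a fan $G$, an integer $D$ exceeding $1/\ve$ and all the degrees, and numbers $\omega_0\ge\dots\ge\omega_{D-1}\ge0$ with sum in $[1/2,1]$, such that:
\begin{itemize}
\item[(i)] $m_2(G)<\ve$, and $\big|\|\gamma_\lambda\|_G^2-w(\lambda)\big|<\ve$ for all $\lambda\in\T$.
\item[(ii)] If $f=\sum a_nz^n$ is a polynomial of degree at most $4D$, and $\mathcal N$ is the set of $n<D$ with $|a_{n+j}|\le3^j/\ve$ for all $j\ge0$, then
\[
\sum_{n\in\mathcal N}\omega_n\sum_{P\in\mathcal P}|(P(B)a)_n|^2\le4\|f\|_G^2+2.
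\]
\end{itemize}
The endpoints of the arcs defining $G$ can be taken distinct and outside a given finite set.
\end{lemma}

\begin{proof}
Passing to $w+\ve/2$ and $\ve/2$, we may assume $w>0$. Choose $\rho_0\in(0,1)$ so that
\begin{equation}\label{rho}
\sum_{P\in\mathcal P}|(P(\rho B)a)_0-(P(B)a)_0|^2\le1\quad\text{if }\rho_0\le\rho\le1\text{ and }|a_j|\le3^j/\ve\text{ for all }j.
\end{equation}
For $\rho_0<r<1$ put $c=-1/\log(1-r^2)$. Then $d\sigma=2c\rho(1-\rho^2)^{-1}d\rho$ is a probability measure on $[0,r]$, and the measure $d\nu=c\,w(\bar z/|z|)\,dm_2$ on $r\DD$ satisfies
\[
\int|f|^2d\nu=\int_0^r\Big[(1-\rho^2)\int_0^{2\pi}|f(\rho e^{it})|^2w(e^{-it})\frac{dt}{2\pi}\Big]d\sigma(\rho).
\]
For $f=\gamma_\lambda$ the bracket is the Poisson integral of $w$ at $\rho\lambda$. As $r\to1$, we have $c\to0$ and $\sigma$ concentrates at $1$. So we can fix $r$ with $c\max w<\ve$, $\sigma([\rho_0,r])>3/4$ and $\max_{\lambda\in\T}|\int|\gamma_\lambda|^2d\nu-w(\lambda)|<\ve$.

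Put $\omega_n=\int_{\rho_0}^r(1-\rho^2)\rho^{2n}d\sigma(\rho)$. These numbers decrease and add up to $\sigma([\rho_0,r])$, so every large $D$ is admissible; we fix one. For $n\ge 0$, the $n$-th Fourier coefficient of $P(e^{-it})f(\rho e^{it})$ is $\rho^n(P(\rho B)a)_n$. By Bessel's inequality and \eqref{rho}, the left side in (ii) is at most $2\int|f|^2d\nu+2$.

Now divide $\T$ into equal arcs. From the arc with midpoint $\xi$ keep an open subarc of relative length $c\,w(\bar\xi)<1$, placed so as to meet the condition on endpoints. Let $G$ be the resulting fan of radius $r$. As the division gets finer, $1_G\,dm_2$ tends weakly to $\nu$, and hence uniformly on compact subsets of $C(r\overline\DD)$. Apply this to the set consisting of $1$, the $|\gamma_\lambda|^2$, and the $|f|^2$ with $\deg f\le4D$ and $\int|f|^2d\nu=1$. For a fine division we get (i) and $\int|f|^2d\nu\le2\|f\|_G^2$, which gives (ii).
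\end{proof}

As in \cite{BFM}, we now alternate between rational approximation and making the domain thin near the poles that have been used.

\begin{proof}[Proof of Theorem \ref{main}]
1. \emph{Construction.} Put $\om_0=\frac12\DD$. We shall define fans $G_k$, with all arc endpoints distinct, and set $\om_k=\om_{k-1}\cup G_k$ and $\om=\bigcup_k\om_k$. Then $\om$ is starlike. Each $\om_k$ is a Jordan domain with closure in $\DD$, so the polynomials are dense in $A^2(\om_k)$ (see \cite[Chapter I, Section 3]{Gai}). Let $(z_k)$ run through each of the points $1/3,1/4,\ldots$ infinitely often.

In step $k\ge1$, let $K_k$ be the reproducing kernel of $A^2(\om_{k-1})$ at $z_k$. The function $1/(1-\zeta z)$ maps each disc $r\overline\DD$, $r<1$, onto a disc not containing $0$. So every polynomial in $z$ is, on $r\overline\DD$, a uniform limit of polynomials in $1/(1-\zeta z)$ without constant term. Hence there are $m_k\in\N$ and a polynomial $Q$ of degree less than $m_k$ with $\|K_k-Q/(1-\zeta z)^{m_k}\|_{\om_{k-1}}<2^{-k}$. If $Y_k\subset Z'$ is any set of $m_k$ points sufficiently close to $\zeta$, then
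\[
R_k:=Q\Big/\prod_{\mu\in Y_k}(1-\mu z)\in{\rm span}\{\gamma_\mu:\mu\in Y_k\},\qquad\|K_k-R_k\|_{\om_{k-1}}<2^{-k}.
\]
Choose such a set and put $F_k=Y_1\cup\dots\cup Y_k$ (and $F_0=\varnothing$). Then choose a finite family $\mathcal P_k$ of polynomials vanishing on $F_k$, in such a way that each point of $Z$ is a common zero of $\mathcal P_k$ for all large $k$. For uncountable $Z$ we take $\mathcal P_k=\varnothing$. For countable $Z$, the choice of $Y_k$ and $\mathcal P_k$ is specified in part 3.

Apply Lemma \ref{fan} to $\mathcal P_k$, to $w_k=v_k+\sum_{P\in\mathcal P_k}|P|^2$ and to some $\ve_k\le2^{-k}$. This yields $G_k$, $D_k$ and weights $\omega_{k,n}$. Since $w_k$ vanishes on $F_k$, by (i) we can take $\ve_k$ so small that
\[
\|R_j\|_{G_k}\le2^{-k}\quad(j\le k),\qquad\|\gamma_\lambda\|^2_{G_k\cap\om_{k-1}}\le2^{-k}\quad(\lambda\in\T).
\]

2. \emph{Eigenvectors.} By construction,
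\begin{equation}\label{layer}
\big|\|\gamma_\lambda\|^2_{\om_k\setminus\om_{k-1}}-w_k(\lambda)\big|\le2^{1-k}\qquad(\lambda\in\T),
\end{equation}
so \eqref{vk} gives $\cE(T)=Z$. Extending $K_k$ by zero, we have $\|K_k-R_k\|_\om\le3\cdot2^{-k}$. If $g\in A^2(\om)$ is orthogonal to all $R_k$, then $|g(z_k)|\le3\cdot2^{-k}\|g\|$ for all $k$. Hence $g$ vanishes at $1/3,1/4,\ldots$, and $g=0$. Thus $\{\gamma_\mu:\mu\in Z'\}$ has dense span, and Theorem \ref{fhc} applies.

If $Z$ is uncountable, all $w_k$ vanish on the perfect set $Z_1\supset Z'$, and \eqref{layer} shows that $\lambda\mapsto\gamma_\lambda\in A^2(\om)$ is continuous on $Z_1$. Removing a countable set from $Z_1$ leaves a dense subset. So the eigenvectors are perfectly spanning, and $T$ is ergodic in the Gaussian sense.

3. \emph{Parameters for countable $Z$.} Let $Z\setminus\{\zeta\}=\{\lambda_1,\lambda_2,\ldots\}$, and write $|p|_1$ for the sum of the moduli of the coefficients of a polynomial $p$. Let $p_k$ be the monic polynomial with simple zeros at the points of $F_{k-1}\cup\{\lambda_1,\dots,\lambda_k\}$, and write $p_k=p_k(\zeta)+(z-\zeta)r_k$. As $p_k(\zeta)\ne0$, there is $\eta_k>0$ with
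\[
\eta_k\le2^{-k}\min(1,|p_k(\zeta)|),\qquad\eta_k|r_k|_1\le|p_k(\zeta)|/2.
\]
We take $Y_k$ disjoint from the zeros of $p_k$ and within distance $1/L(m_k,\eta_k)$ of $\zeta$. Put $q_k=p_k\prod_{\mu\in Y_k}(z-\mu)$. Now $p_{k+1}$ is determined, and it equals $q_k$ or $(z-\lambda_{k+1})q_k$. Since $\ker p_{k+1}(B)$ is a finite dimensional space of bounded sequences, there is $N_k$, larger than $N_{k-1}$ (with $N_0=0$), $\deg p_{k+1}$ and $L(m_k,\eta_k)$, such that
\begin{equation}\label{window}
\sup_n|y_n|\le(1+2^{-k})\max_{n<N_k}|y_n|\qquad(y\in\ker p_{k+1}(B)).
\end{equation}
Choose $0<\delta_k\le1/2$ so that for every sequence $x$ with
\begin{equation}\label{rec}
|(q_k(B)x)_n|\le\delta_k\qquad(0\le n\le2N_k),
\end{equation}
the sequence $y\in\ker q_k(B)$ with the same first $\deg q_k$ terms satisfies
\begin{equation}\label{close}
|x_n-y_n|\le2^{-k}/|p_k|_1\qquad(0\le n\le2N_k).
\end{equation}
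Finally, let $\mathcal P_k=\{2^k\delta_k^{-1}z^n(z-\zeta)q_k:0\le n\le2N_k\}$. This family has the properties required in part 1. We put $h_k(f)=\sum_{P\in\mathcal P_k}|(P(T)f)(0)|^2$.

4. \emph{An almost sure estimate.} Suppose that $\mathfrak m$ is an ergodic measure of full support for $T$. We claim that almost every $f$ satisfies $h_k(f)\le4^k$ for all large $k$.

Let $(f_n)_{n\in\mathbb Z}$ be a stationary process in which $f_n$ has law $\mathfrak m$ and $f_{n+1}=Tf_n$. For $M\in\N$, let $A_M$ be the set of $f$ with $\|f\|\le M$ such that for every integer $D\ge M$ some $m\in[2D,4D]$ satisfies $\|T^mf\|\le M$. Let $E_M$ be the event that
\[
\#\{n<N:f_{-n}\in A_M\}\ge N/M\qquad\text{for all }N\ge1.
\]
By Birkhoff's theorem the sets $A_M$ increase to a set of full measure. By the same theorem for the reversed process, the events $E_M$ increase to an almost sure event.

Fix $M$, let $2^k\ge2M$, and let $\tilde h_k(f)$ equal $h_k(f)$ for $\|f\|\le M$ and $0$ otherwise. If $f\in A_M$, then by \eqref{iterates} some partial sum $\sum_{n<m}a_nz^n$ of $f$ with $2D_k\le m\le4D_k$ has norm at most $2M$. Since $\om\supset\frac12\DD$, we also have $|a_{n+j}|\le2^{j+1}\sqrt{j+1}\,\|T^nf\|\le2\cdot3^j\|T^nf\|$. Lemma \ref{fan}(ii), applied to the partial sum, therefore gives
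\[
\sum_{n<D_k}\omega_{k,n}\tilde h_k(T^nf)\le18M^2\qquad(f\in A_M).
\]
Integrating over $A_M$ and using stationarity, we obtain
\[
\mathbb E\Big[\tilde h_k(f_0)\sum_{n<D_k}\omega_{k,n}1_{A_M}(f_{-n})\Big]\le18M^2.
\]
On $E_M$ we have $\|f_0\|\le M$, and the inner sum is at least $1/(2M)$ by summation by parts. Hence $\mathbb E[1_{E_M}h_k(f_0)]\le36M^3$. So $\sum_k4^{-k}h_k(f_0)<\infty$ almost surely on each $E_M$, and the claim follows.

5. \emph{Non-ergodicity.} For some $k_0$, the set $\Gamma=\{f:h_k(f)\le4^k\text{ for all }k\ge k_0\}$ has positive measure. By ergodicity there is $f\in\Gamma$ whose orbit is dense and visits $\Gamma$ with positive density. Let $a$ be its coefficient sequence, and put $\Delta=B-\zeta$, $x=\Delta a$ and $b=\Delta x$. We show that $b$ is bounded. This is a contradiction, because $b_n=\ell(T^nf)$ for the nonzero functional $\ell(g)=((T-\zeta)^2g)(0)$.

Let $k$ be large. As $f\in\Gamma$, condition \eqref{rec} holds, and we get $y$ as in \eqref{close}. Write $y=y'+y''$, where $y'\in\ker p_k(B)$ and $y''$ is a combination of the sequences $(\mu^n)$, $\mu\in Y_k$. Since $\eta_k\to0$, Lemma \ref{expsum} yields $n<N_k$ with
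\[
T^nf\in\Gamma\qquad\text{and}\qquad|(\Delta y'')_j|\le\eta_k|y''_n|\quad(j<2N_k).
\]
From $h_{k-1}(T^nf)\le4^{k-1}$ we get $|(p_k(B)x)_n|\le2\delta_{k-1}\le1$. With \eqref{close} this gives
\[
2\ge|(p_k(B)y)_n|=|(p_k(B)y'')_n|\ge\big(|p_k(\zeta)|-\eta_k|r_k|_1\big)|y_n''|\ge\tfrac12|p_k(\zeta)|\,|y''_n|.
\]
Thus $|(\Delta y'')_j|\le4\cdot2^{-k}$, and so $|b_j-(\Delta y')_j|\le6\cdot2^{-k}$, for $j<N_k$. Apply \eqref{window}, with $k-1$ in place of $k$, to $\Delta y'$. For $s_k=\max_{j<N_k}|b_j|$ we find
\[
s_k\le(1+2^{1-k})(s_{k-1}+6\cdot2^{-k})+6\cdot2^{-k}.
\]
Hence $(s_k)$ is bounded, and so is $b$.
\end{proof}

\begin{example}\label{ex}
For some countable closed sets, a variant of the construction gives an ergodic shift. We use random sums of eigenvectors, as in \cite{Gr} and \cite{GMM}. Let $\mu_j=e^{it_j}$, where $1/\log(j+2)\le t_j\to0$ and $\pi,t_1,t_2,\ldots$ are rationally independent. Put $\zeta=1$, $Z'=\{\mu_j:j\in\N\}$ and $Z=Z'\cup\{1\}$, and carry out part 1 with $\mathcal P_k=\varnothing$. All $w_k$ vanish on $Z$, so $\sup_j\|\gamma_{\mu_j}\|<\infty$ by \eqref{layer}.

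For $0\ne g\in A^2(\om_{k-1})$, the function $\alpha\mapsto\langle(1-\alpha z)^{-1},g\rangle$ is holomorphic near $\overline\DD$ and not identically zero. Hence $\sum_j|\langle\gamma_{\mu_j},g\rangle|^2=\infty$. By the Hahn--Banach theorem, for any $j_0$ the finite sums $\sum_{j>j_0}c_j\gamma_{\mu_j}$ with $\sum|c_j|^2\le4^{-k}$ are dense in $A^2(\om_{k-1})$. Let $(g_k)$ run through each polynomial with coefficients in $\mathbb Q+i\mathbb Q$ infinitely often. In step $k$ choose, besides $R_k$, such a sum $R_k'$, with indices not used in $R_1',\dots,R_{k-1}'$, so that $\|R_1'+\dots+R_k'-g_k\|_{\om_{k-1}}<2^{-k}$. If the $\ve_l$, $l\ge k$, are small enough, the norm of this function over $\om$ is at most $3\cdot2^{-k}$.

Let $\xi_j$ be independent and uniformly distributed on $\T$. The series $\sum_j\xi_jc_j\gamma_{\mu_j}$, formed with all these coefficients, converges in quadratic mean. Its law is ergodic for $T$, being a factor of an ergodic rotation of $\T^\N$. With positive probability the $\xi_j$ occurring in $R_1',\dots,R_k'$ are as close to $1$ as we like and the rest of the series has norm $O(2^{-k})$. The polynomials are dense by \eqref{iterates} applied to the $\gamma_\lambda$, so the law has full support.
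\end{example}

\section{Proof of Theorem \ref{main2}}

By Theorem \ref{fhc}, parts (c) and (d) need operators of a different kind. Following the scheme of \cite{Menet} and \cite{GMM}, we join finite dimensional blocks by weak couplings. In place of their periodic blocks we use perturbed Jordan blocks, each coupled to a single eigenvector.

Let $\lambda\in\T\setminus\{\zeta\}$ and $0<\ve<1$. A \emph{block} for $(\lambda,\ve)$ consists of an operator $J$ on a finite dimensional Hilbert space, with simple eigenvalues lying in $Z'$, and a linear form $\psi$, such that
\[
\|J-\zeta\|\le3|\lambda-\zeta|\qquad\text{and}\qquad\|c\|\le\ve,\quad\text{where }c:=\psi\circ(\lambda-J).
\]
We put
\begin{equation}\label{In}
I_n(y):=\lambda^n\psi(y)-\psi(J^ny)=\sum_{j<n}\lambda^{n-1-j}c(J^jy).
\end{equation}
The block is \emph{quiet at $N$} if, for every $y$, all but at most $\ve N$ of the $n<N$ satisfy $|I_n(y)|\le\ve(\|y\|+\|J^ny\|)$. A vector $y$ \emph{switches at $n$} if $\|y\|$, $\|J^ny\|$ and $|I_n(y)-\lambda^n|$ are all less than $\ve$.

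\begin{lemma}\label{block}
There is $n_0=n_0(\lambda,\ve)\ge1/\ve$ such that for every $n_1$ there are blocks of the following two kinds, with eigenvalues outside any given finite set.
\begin{itemize}
\item[I.] The block is quiet at every $N$, and for each $n\in[n_0,n_1]$ some vector switches at $n$.
\item[II.] The block is quiet at all $N\le1/\ve$ and at all sufficiently large $N$, and a single vector switches at every $n\in[n_0,n_1]$.
\end{itemize}
\end{lemma}

\begin{proof}
1. Multiplying $J$, $\lambda$ and $Z'$ by $\bar\zeta$, we may assume $\zeta=1$. Put $\kappa=2/\ve$. For $d\ge m$ and $y\in\C^d$ let
\[
(Jy)_i=\mu_iy_i+w_iy_{i+1}\quad(y_{d+1}=0),\qquad\psi(y)=\kappa\sum_{i=1}^m2^{i-m}y_i,
\]
where $w_i=2(\lambda-1)$ for $i<m$ and $w_i=\tau\ge0$ for $i\ge m$. The $\mu_i$ will be distinct points of $Z'$ with $\delta:=\max|\mu_i-1|$ small. We choose $m,\tau,n_0,d,\delta$ in this order, always with $\tau+\delta\le|\lambda-1|$. Then $\|J-1\|\le3|\lambda-1|$, $\|J\|\le7$ and $\|\psi\|\le2\kappa$. For $\tau=\delta=0$ one computes $c(y)=\kappa(\lambda-1)2^{1-m}y_1$. So in general
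\begin{equation}\label{short}
\|c\|\le\kappa(2^{2-m}+2\tau+2\delta),\qquad|I_n(y)|\le7^n\|c\|\,\|y\|.
\end{equation}

2. Fix $r$ with $\kappa2^{1-r}\le\ve/4$. Let $m>r$ and $s=m-r$, and let $\psi'$ be the part of the sum defining $\psi$ with $i>s$. Then $\|\psi-\psi'\|\le\ve/4$. Put $x_n=(J^ny)_s$. From $w_i(J^ny)_{i+1}=(J^{n+1}y)_i-\mu_i(J^ny)_i$ we obtain
\[
|\psi'(J^ny)|\le C\max_{n\le j<n+r}|x_{j+1}-\mu_sx_j|,
\]
where $C\ge1$ depends on $\lambda$ and $\ve$ but not on $m$. The sequence $x$ is a combination of $e$ of the sequences $(\mu_i^n)$, where $e=d$ in general, and $e=r+1$ if $\tau=0$. Put $L_e=\max(r,L(e,\ve/(8C)))$. If $\delta\le1/L_e$ and $N\ge L_e$, then by Lemma \ref{expsum}, for all but $\ve N$ of the $n<N$, both $|\psi'(y)|$ and $|\psi'(J^ny)|$ are at most $\ve\|J^ny\|/8$. For these $n$,
\begin{equation}\label{long}
|I_n(y)|\le\tfrac\ve2(\|y\|+\|J^ny\|).
\end{equation}

3. By \eqref{short} we can fix $m>r$ so that, for all small $\tau,\delta$ and all $d$, we have $\|c\|\le\ve$ and the block is quiet at all $N\le\max(L_{r+1},1/\ve)$. Fix such a small $\tau>0$ which also satisfies $(2\kappa+1)n7^n\tau\le\ve/2$ for $n\le L_{2m}$. For every $d$ and small $\delta$, the block is quiet at all $N\ge L_d$ by \eqref{long}.

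For $d=2m$ and small $\delta$ it is also quiet in the remaining range $L_{r+1}\le N\le L_{2m}$. Indeed, let $J_0$ be obtained from $J$ by setting $\tau=0$. Then \eqref{long} holds for $J_0$ in this range, and $\|J^n-J_0^n\|\le n7^n\tau$. So passing from $J_0$ to $J$ costs at most $\ve\|y\|/2$.

4. Switching at finitely many times is an open condition, so it remains to find switching vectors when all $\mu_i=1$. Let $(e_i)$ be the standard basis and $y^*=e_m/\kappa$. Then $\|y^*\|=\ve/2$ and $\psi(y^*)=1$.

For kind I take $d=2m$. We use a property of Jordan blocks familiar from the study of ``identity plus backward shift'' (see \cite[Chapter 2]{BayMath}). If $e_i$ is identified with $w_1\cdots w_{i-1}\binom t{i-1}$, then $J$ becomes $p(t)\mapsto p(t+1)$ on the polynomials of degree less than $2m$, and $y^*$ becomes a polynomial $p$ of degree $m-1$. The polynomials $p_n(t)=p(t)(1-t/n)^m$ tend to $p$, while $p_n(t+n)=p(t+n)(-t/n)^m$ tends to $0$. So $p_n$ switches at $n$ for all large $n$.

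For kind II, consider first $d=\infty$, on $\ell^2$. For $|\alpha|<\tau$, the vector $(\alpha^{i-1}/(w_1\cdots w_{i-1}))_i$ is an eigenvector of $J$ for $1+\alpha$. Those with $|1+\alpha|<1$ have dense span, by the identity theorem. So there is $y$ arbitrarily close to $y^*$ with $J^ny\to0$, and such a $y$ switches at all large $n$. We can now fix $n_0$ for both kinds. Given $n_1$, the truncation of $y$ to the invariant subspace $\C^d$ switches at all $n\in[n_0,n_1]$ if $d$ is large.
\end{proof}

\begin{thm}\label{tree}
There are topologically mixing Hilbert space operators $T_1$ and $T_2$ whose eigenvalues all lie in $Z'$ and whose eigenvectors are spanning, such that $T_1$ is not upper frequently hypercyclic and $T_2$ is not frequently hypercyclic. Moreover, there are integers $t_k\to\infty$ such that $T=T_2$ has the following property: for each $u$ in the span of the unimodular eigenvectors there are $y_k\to0$ with
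\begin{equation}\label{switch}
\max_{t_k\le n\le2t_k}\|T^ny_k-T^nu\|\to0.
\end{equation}
\end{thm}

\begin{proof}
1. \emph{Construction.} Start with a unit vector $u_1$ and $Tu_1=\lambda_1u_1$, where $\lambda_1\in Z'$. At each stage $T$ is defined on a finite dimensional space with a basis of unit eigenvectors $u_1,u_2,\ldots$ for distinct eigenvalues $\lambda_1,\lambda_2,\ldots\in Z'$. To \emph{attach} a block for $(\lambda_i,\ve)$ to $u_i$, we take it with new eigenvalues, add its space as an orthogonal summand, and put $Ty=Jy+c(y)u_i$ there. By \eqref{In},
\begin{equation}\label{powers}
T^ny=J^ny+I_n(y)u_i.
\end{equation}
If $Jy=\mu y$ and $y\ne0$, then $y-\psi(y)u_i$ is an eigenvector of $T$ for $\mu$. We append these vectors, normalised, to the list. Let $D$ be the block diagonal operator given by $Du_1=\lambda_1u_1$ and by $J$ on each block. The numbers
\[
\ve_{i,k}=4^{-i-k}\big/\big(1+\|(\zeta-D)^{-1}u_i\|\big)
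\]
are known as soon as $u_i$ is defined.

For $T_1$, in round $k=1,2,\ldots$ we attach to each $u_i$ with $i\le k$ a block of kind I for $(\lambda_i,\ve_{i,k})$, with $n_1=n_0(\lambda_i,\ve_{i,k+1})$.

For $T_2$, we begin round $k$ by choosing $N_k>N_{k-1}$ at which all earlier blocks are quiet. We attach blocks of kind I as before. In addition, we attach to each $u_i$ with $i\le k$ a block of kind II with $\ve=\min(\ve_{i,k},1/N_k)$ and $n_1=2t_k$, where $t_k$ is the largest of the $k$ numbers $n_0$ belonging to these blocks. Then all blocks are quiet at every $N_k$.

In both cases we number the blocks by $l$. Block $l$ has data $J_l,c_l,I_n^l,\ve_l$ and is attached to $u_{i(l)}$, and $x_l$ is the component of $x$ in it. We have $\|D\|\le7$ and $\sum_l\ve_l\le2/9$. So $T$ extends boundedly to the Hilbert sum, and the $u_i$ have dense span.

2. \emph{Mixing.} For fixed $i$, the intervals $[n_0(\lambda_i,\ve_{i,k}),n_0(\lambda_i,\ve_{i,k+1})]$, $k\ge i$, cover all large integers. By \eqref{powers}, there are therefore vectors $y_{i,n}\to0$ with $T^ny_{i,n}-\lambda_i^nu_i\to0$ as $n\to\infty$. For finite sums $u=\sum a_iu_i$ and $v=\sum b_iu_i$, the vectors $u+\sum(b_i\lambda_i^{-n}-a_i)y_{i,n}$ tend to $u$, and their images under $T^n$ tend to $v$. So $T$ is mixing. For $T_2$, the blocks of kind II give \eqref{switch} for each $u_i$, and hence on their span.

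3. \emph{Eigenvalues.} Let $Tx=\alpha x$ with $x\ne0$. If $\alpha=\zeta$, the injectivity of $\zeta-D$ gives $x=\sum_lc_l(x_l)(\zeta-D)^{-1}u_{i(l)}$. Then $\|x\|\le\frac29\|x\|$, which is impossible.

So $\alpha\ne\zeta$. Let $Q_j$ be the orthogonal projection onto the sum of the blocks with $i(l)\ge j$. By induction on $i$ we have $Q_ju_i=0$ for $i\le j$, and hence $Q_jT=Q_jTQ_j$. Thus $(\alpha-\zeta)Q_jx=Q_j(T-\zeta)Q_jx$. On the other hand,
\[
\|(T-\zeta)Q_j\|\le3\sup_{i\ge j}|\lambda_i-\zeta|+\sum_{i(l)\ge j}\ve_l\to0\qquad(j\to\infty).
\]
So there is a least $j$ with $Q_jx=0$. If $j=1$, then $x\in\C u_1$. Otherwise $Q_{j-1}x$ is an eigenvector of $D$ for $\alpha$. In either case $\alpha=\lambda_i$ for some $i$. Since the eigenvalues of $D$ are simple, $j$ is determined by $\alpha$, and $x$ is a multiple of $u_i$.

4. \emph{Frequency of visits.} Let $U=\{x:\|x\|<2,\ |\langle x,u_1\rangle|>1\}$, and let $x$ have dense orbit. It suffices to show that $\#\{n<N:T^nx\in U\}/N\to0$ as $N\to\infty$ through values at which all blocks are quiet. By \eqref{powers},
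\[
\|T^nx-D^nx\|\le\sigma_n:=\sum_l|I^l_n(x_l)|<\infty.
\]
Let $0<\theta<1/10$, and choose $l_0$ with $\sum_{l>l_0}\ve_l<\theta$. Each $J_l$ is power bounded, so the terms with $l\le l_0$ contribute at most $C\|x\|$ to $\sigma_n$, with $C$ independent of $n$ and $x$. Replacing $x$ by a point of its orbit changes the number of visits by a bounded amount. So we may assume $(C+1)\|x\|\le1/10$. If all blocks are quiet at $N$, then all but $\theta N$ of the $n<N$ satisfy
\[
\sigma_n\le C\|x\|+\theta(\|x\|+\|D^nx\|)\le\tfrac1{10}(1+\|T^nx\|+\sigma_n).
\]
For such $n$, the inequality $\|T^nx\|<2$ implies $\sigma_n\le1/3$, and then $|\langle T^nx,u_1\rangle|\le\|x\|+\sigma_n<1$. So $T^nx\notin U$. As $\theta$ was arbitrary, the proof is complete.
\end{proof}

For part (a) we map a Bernoulli shift into a space of vector valued sequences. Orbit maps and Rokhlin towers are used in this way in the construction of universal operators by Glasner and Weiss \cite{GW}; for operators without unimodular eigenvalues see \cite{Zhao}.

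\begin{thm}\label{strong}
There is a Hilbert space operator $T$ with spanning unimodular eigenvectors and $\cE(T)=Z$ which is strongly mixing with respect to a probability measure of full support.
\end{thm}

\begin{proof}
1. \emph{The space.} Put $m_1=1$. Recursively choose integers $s_k\ge2^k$ such that, with $L_k=s_k^2$ and $m_{k+1}=m_kL_k^2$, we have $m_{k+1}2^{1-s_k}\le2^{-k}$. Let $K_1=\C$ and $K_{k+1}=K_k\oplus K_k^{L_k}$, and let the Hilbert space $K$ be the completion of $\bigcup_kK_k$. Let $\Pi_k$ be the orthogonal projection onto $K_k$. For $0\le j<L_k$, let $\Pi_{k,j}:K\to K_k$ give the component in the $j$-th new copy of $K_k$ inside $K_{k+1}$. These maps act termwise on the space $X$ of $K$-valued sequences with $|x|^2:=\sum_{n\ge0}4^{-n}\|x_n\|^2<\infty$. For polynomials $p_k$ to be chosen, put
\[
A_k=\Pi_k-\frac1{L_k}\sum_{j<L_k}B^j\Pi_{k,j},\qquad\rho_k(x)^2=\sum_{l\ge k}|p_l(B)A_lx|^2,
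\]
and $\|x\|^2=|x|^2+\rho_1(x)^2$. The sequences with $\|x\|<\infty$ form a separable Hilbert space $Y$, on which $B$ has norm at most $2$. Since $A_l=A_l\Pi_k$ for $l<k$, there is $C_k\ge1$, depending only on $p_1,\dots,p_{k-1}$, with
\begin{equation}\label{split}
\|x\|\le C_k|\Pi_kx|+|x-\Pi_kx|+\rho_k(x).
\end{equation}
Let $Y_0$ be the $B$-invariant subspace of those $x\in Y$ for which there is $C$ with $\|\Pi_kx_n\|\le Cm_k$ for all $k$ and $n$. Let $H$ be its closure in $Y$, and $T=B|_H$.

2. \emph{Eigenvectors.} Suppose $p_1,\dots,p_{k-1}$ are chosen. By the identity theorem, the span of the sequences $(\mu^nb)_n$ with $\mu\in Z'$ and $b\in K_k$ is dense in $\Pi_kX$. The $K_k$-valued sequences bounded by $km_k$ form a compact subset of $X$. So all of them lie within $1/(kC_k)$ of a finite subset $\mathcal N_k$ of this span. Let $F_k$ be the set of $\mu$ used in $\mathcal N_1,\dots,\mathcal N_k$. Approximating $\sqrt{v_k}$ by trigonometric polynomials, and using $v_k|_{F_k}=0$, we find a polynomial $p_k$ with
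\[
\big||p_k|^2-v_k\big|\le2^{-k}\text{ on }\T,\qquad|p_k(B)A_ky|\le2^{-k}\quad(y\in\mathcal N_1\cup\dots\cup\mathcal N_k).
\]

Let $x=(\lambda^nb)_n$ with $\lambda\in\T$ and $0\ne b\in K$. Then $A_kx=(\lambda^nb_k)_n$ with $\|b_k-\Pi_kb\|\le L_k^{-1/2}\|b\|$, so $b_k\to b$. Hence $x\in Y$ if and only if $\sum_k|p_k(\lambda)|^2<\infty$, and then $x\in Y_0$. By \eqref{vk}, $\cE(T)=Z$. For any $x\in Y_0$ and large $k$, \eqref{split} gives $y\in\mathcal N_k$ with
\[
\|x-y\|\le1/k+|x-\Pi_kx|+\rho_k(x)+2^{1-k}.
\]
The right side tends to $0$, so the unimodular eigenvectors are spanning.

3. \emph{Equivariant maps.} Let $(\Sigma,\nu,R)$ be the two-sided $(\frac12,\frac12)$ Bernoulli shift. Let $\mathcal F$ be the vector space of measurable $\xi:\Sigma\to H$ with $\xi\circ R=T\xi$ almost everywhere. It is completely metrisable under convergence in measure.

Take a Rokhlin tower of height $L_k$ with remainder of measure at most $1/L_k$, and let $M_k$ be the union of its base and its remainder. Then $\nu(M_k)\le2/L_k$, and $\tau_k(\omega):=\min\{j\ge0:R^j\omega\in M_k\}$ is less than $L_k$. As $\nu(\tau_k<s_k)\le2/s_k$, the Borel--Cantelli lemma shows that
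\[
\theta_k:=\sum_{l\ge k}m_{l+1}2^{1-\tau_l}
\]
is finite and tends to $0$ almost everywhere.

Let $g_k:\Sigma\to K_k$ be measurable and bounded by $Cm_k$. For $l\ge k$ define $g_{l+1}:\Sigma\to K_{l+1}$ by
\[
g_{l+1}=(g_l,h_0,\dots,h_{L_l-1}),\qquad h_j=L_l\,(g_l1_{\{\tau_l=j\}})\circ R^{-j}.
\]
Then $g_{l+1}$ is bounded by $Cm_{l+1}$, the $h_j$ vanish outside $M_l$, and $L_l^{-1}\sum_jh_j\circ R^j=g_l$. Put $\tilde g_l(\omega)=(g_l(R^n\omega))_{n\ge0}$. We have $|\tilde g_{l+1}-\tilde g_l|\le Cm_{l+1}2^{1-\tau_l}$, so $\xi=\lim_l\tilde g_l$ exists in $X$ almost everywhere, and
\begin{equation}\label{lift}
\Pi_l\xi=\tilde g_l\ \text{ and }\ A_l\xi=0\quad(l\ge k),\qquad|\xi-\Pi_k\xi|\le C\theta_k.
\end{equation}
In particular, $\xi$ takes values in $Y_0$ and belongs to $\mathcal F$.

4. \emph{Full support.} Let $x\in Y_0$, with constant $C$, let $\nu(W_0)>0$ and let $\ve>0$. We claim that some $\xi\in\mathcal F$ satisfies $\nu(\|\xi\|>2\ve)<2\ve$, and $\|\xi-x\|\le3\ve$ on a subset of $W_0$ of positive measure.

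Choose $k$ with $|x-\Pi_kx|+\rho_k(x)\le\ve$ and $\nu(C\theta_k>\ve)<\min(\ve,\nu(W_0))$. Then choose $N$ with $4C_kCm_k2^{-N}\le\ve$. By aperiodicity there is $W\subset W_0\cap\{C\theta_k\le\ve\}$ such that $0<2N\nu(W)<\ve$ and $W,RW,\dots,R^{N-1}W$ are disjoint. Let $g_k$ equal $\Pi_kx_n$ on $R^nW$ for $n<N$, and $0$ elsewhere. On $W$, the first $N$ terms of $\tilde g_k$ and $\Pi_kx$ agree. Outside $\bigcup_{|n|<N}R^nW$, the first $N$ terms of $\tilde g_k$ vanish. By \eqref{split} and \eqref{lift}, the corresponding $\xi$ is as claimed.

For nonempty open $U\subset H$, the set $\mathcal F_U=\{\xi\in\mathcal F:\nu(\xi\in U)>0\}$ is open. It is also dense. Indeed, given $\xi_0\in\mathcal F$, take $x_0$ in the support of its law and $x\in Y_0$ with $x_0+x\in U$. Apply the claim with $W_0=\{\|\xi_0-x_0\|<\ve\}$; for small $\ve$ we get $\xi_0+\xi\in\mathcal F_U$. By Baire's theorem, some $\xi\in\mathcal F$ has a law of full support. With this measure $T$ is a factor of $R$, and hence strongly mixing.
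\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Each operator will be a direct sum $T'\oplus T''$ of topologically mixing operators with spanning unimodular eigenvectors, where $\cE(T')=Z$ and $\cE(T'')\subset Z'$. Such a sum is topologically mixing, has spanning unimodular eigenvectors and has unimodular point spectrum $Z$. Note that ergodicity and (upper) frequent hypercyclicity pass from a direct sum to its summands.

(a) Take the operators of Theorem \ref{strong} for $Z$ and for $Z'$. The product measure is strongly mixing and has full support. The unimodular eigenvectors for eigenvalues outside the countable set $Z'$ lie in the first summand, so the eigenvectors are not perfectly spanning.

(b) Take the shifts of Theorem \ref{main} for $Z$ and for $Z'$, and use Theorem \ref{fhc}.

(d) Take the shift $T'$ of Theorem \ref{main} for $Z$, and $T''=T_1$ from Theorem \ref{tree}.

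(c) Take the same $T'$ and $T''=T_2$. We have to show that $T=T'\oplus T_2$ is upper frequently hypercyclic, which we do by the usual category argument (cf.\ \cite{BGE}). For $T'$ and $u=\gamma_\lambda$, property \eqref{switch} holds with $y_k=(\lambda z)^{t_k}\gamma_\lambda$. So it holds for $T$ on the span $V$ of its unimodular eigenvectors. Let $U$ be nonempty and open, and fix $u\in U\cap V$. For $x\in V$, applying \eqref{switch} to $u-x$ gives $x_k\to x$ with $\max_{t_k\le n\le2t_k}\|T^nx_k-T^nu\|\to0$. The returns of $u$ to a small ball about $u$ have bounded gaps. Hence there is $c>0$, depending only on $U$ and $u$, such that for every $N_0$ the open set
\[
\big\{x:\#\{n<N:T^nx\in U\}\ge cN\text{ for some }N\ge N_0\big\}
\]
is dense. We intersect these sets over all $N_0$ and over $U$ in a countable base. By Baire's theorem the intersection is nonempty, and it consists of upper frequently hypercyclic vectors.
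\end{proof}

\begin{remark}
1. The operator $T_1$ is upper triangular in a suitable orthonormal basis, with distinct diagonal entries taken from $Z'$. So Grivaux's question also has a negative answer among upper triangular operators with rationally independent diagonal.

2. By Theorem \ref{main2}(a), every countably infinite set occurs for some ergodic operator with spanning unimodular eigenvectors. We do not determine for which of these sets the operator can be a Taylor shift as in Example \ref{ex}.
\end{remark}

\end{document}
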